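\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb{CP}}}
\def\SU{{\mathrm{SU}}}
\def\SO{{\mathrm{SO}}}
\def\Sp{{\mathrm{Sp}}}
\def\U{{\mathrm U}}
\def\Spin{{\mathrm{Spin}}}
\def\Tr{{\mathrm{Tr}}}
\def\Sq{{\mathrm{Sq}}}
\def\i{{\mathrm i}}
\def\d{{\mathrm d}}
\def\W{{\mathcal W}}
\def\D{{\mathcal D}}
\def\N{{\mathcal N}}
\def\F{{\mathcal F}}
\def\la{\langle}
\def\ra{\rangle}
\def\t{\widetilde}
\def\h{\widehat}
\def\bar{\overline}

\title{\bf The Global Anomalies Of A Connected Gauge Group\\ In Four Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Four-dimensional SU(2) gauge theory has two global anomalies, one of which appears only when
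spacetime is not required to be spin. We determine the global anomaly of Weyl fermions in any
representation of any compact connected group, with arbitrary 't~Hooft fluxes, on spin and on
spin-$G$ manifolds. If the perturbative anomaly cancels, the global anomaly is always a sign, and it
is trivial if and only if four explicit conditions hold. Two of them are the old and the new SU(2)
conditions. The third counts certain multiplets of an $\SU(2)^3$ subgroup. The fourth is a congruence
mod 8 for Dynkin indices, which can fail even when the restriction to every product of SU(2)'s is
anomaly-free. The relevant bordism groups can have elements of any finite order, but fermions detect
nothing beyond these four conditions. The proof uses a family of five-manifolds on which the
$\eta$-invariant can be computed for all representations at once.
\end{abstract}

\tableofcontents

\section{Introduction}

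Two global anomalies can afflict the fermions of an SU(2) gauge theory in four dimensions. The first
\cite{Witten} counts, mod 2, the multiplets of isospin $2r+1/2$. The second, discovered by Wang, Wen,
and Witten \cite{WWW}, counts the multiplets of isospin $4r+3/2$. It is seen when the center of SU(2)
is identified with $(-1)^F$, so that spacetime need not be spin. The same authors showed that SU(2)
has no third anomaly. In the present paper, we find the corresponding complete list for an arbitrary
compact connected group.

The difficulty comes from torsion in the fundamental group. Such torsion allows 't~Hooft fluxes,
and with two fluxes $u_1,u_2$ of order $n$ one can form a five-dimensional invariant
$\int u_1\,\beta u_2$, of order $n$, where $\beta$ is the Bockstein map. A theory with a chiral
spectrum might seem able to carry any multiple of it. In that case the anomaly is an $\eta$-invariant
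rather than a mod 2 index, and counting zero-modes on $\CP^2$ does not determine it. We will see that
almost all of these potential anomalies are absent, and we will compute the ones that remain.

Much is already known. Bordism groups and anomalies have been computed for many individual groups; see
for example \cite{GEM,DGL,WanWang,DY}. Building on \cite{WWW,CD}, Brennan and Intriligator \cite{BI}
evaluated the anomaly on the mapping torus of $\CP^2$ for large classes of spin-$G$ theories. Lee,
Ohmori, and Tachikawa \cite{LOT} found fermion anomalies on spin manifolds that involve two fluxes
of order 2. Their basic example is the trifundamental of $\SU(2)^3$. The most general result that we
know of is due to Yuan \cite{Yuan}, who treats all compact connected groups on four-tori with
ordinary spin structure. He also shows that on general spin manifolds, the only global anomaly is that
of \cite{Witten} if the torsion in the fundamental group is cyclic. When it is not cyclic, he notes
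that further conditions can arise. We determine all of these conditions, and we do not assume a spin
structure. The anomalous representations that illustrate our conditions occur in the papers just
cited. What is new is the formula for an arbitrary group and representation, and the proof that the
list is complete.

In section \ref{Two}, we review the two SU(2) anomalies and state the result. In section
\ref{Three}, we construct a family of five-manifolds and compute their $\eta$-invariants. In section
\ref{Four}, we show that no other five-manifolds need be considered. Section \ref{Five} contains
applications, including the list of simply connected simple groups that have an analog of the new
SU(2) anomaly.

Throughout, manifolds are oriented, fermions have spin 1/2, and the symmetry group is connected, apart
from $(-1)^F$. It makes no difference whether the group is gauged or is a global symmetry coupled to
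background fields. As in \cite{WWW}, $\Sp(2)=\SU(2)$.

\section{Four Anomalies}\label{Two}

\subsection{Preliminaries}

Let $\bar G$ be a compact connected Lie group, and let $\omega:\pi_1(\bar G)\to\Z_2$ be a
homomorphism. It determines a double cover $G\to\bar G$, with kernel $\{1,z\}$. By a {\it background}
on a $d$-manifold $Y$, we mean a connection with structure group
\be (\Spin(d)\times G)/\Z_2 \ee
that lifts the Riemannian connection. Here $\Z_2$ is generated by $(-1)^Fz$. The $\bar G$ bundle of a
background has a flux $u\in H^2(Y,\pi_1(\bar G))$, and $w_2(TY)=\omega(u)$. If $\omega=0$, a
background is a spin structure together with a $\bar G$ connection. If $\omega\neq0$, it is a
spin-$G$ structure for the connected group $G$.

Let $\t G=\prod_i\t G_i$ be the simply connected cover of the semisimple part of $\bar G$, with simple
factors $\t G_i$. The kernel $\Pi$ of $\t G\to\bar G$ is the torsion subgroup of $\pi_1(\bar G)$. We
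write it additively.

The left-handed fermions form a complex representation $R$ of $G$ in which $z=-1$. Thus $c\in\Pi$
acts on $R$ as $(-1)^{\omega(c)}$. We write $T_i(R)$ for the Dynkin index under $\t G_i$, normalized
to be the index of the Dirac operator in a field of instanton number 1. The fundamental
representation of $\SU(N)$ has $T=1$. We always assume that the perturbative anomalies cancel:
\be\label{pert} \Tr_R\,X=\Tr_R\,X^3=0\quad\text{for all } X\in\mathfrak g. \ee

For a background on a closed five-manifold $Y$, let $\xi=\frac12(\eta+\dim\ker)$ be the reduced
$\eta$-invariant of the Dirac operator coupled to $R$. The global anomaly is \cite{DF,WY}
\be \alpha_R(Y)=\exp(2\pi\i\,\xi). \ee
By eqn.~(\ref{pert}) and the Atiyah-Patodi-Singer theorem \cite{APS}, $\alpha_R$ is a homomorphism
from the bordism group $\Omega_5$ of such backgrounds to U(1). The theory is anomaly-free if this
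homomorphism is trivial.

\subsection{Review Of The Two SU(2) Anomalies}

Let $\W_i$ be $S^4\times S^1$, with a unit instanton of $\t G_i$ on $S^4$ and periodic spin structure
on $S^1$. Then
\be\label{old} \alpha_R(\W_i)=(-1)^{T_i(R)}. \ee
This is the usual anomaly. Unless $\t G_i$ is symplectic, $\W_i$ is a boundary, and then
eqn.~(\ref{pert}) forces $T_i(R)$ to be even.

Next let $e\in\Pi$ obey $2e=0$ and $\omega(e)=1$, and let $\phi:\SU(2)\to\t G$ be a homomorphism with
$\phi(-1)=e$. The Dold manifold $\CP^2\rtimes S^1$ is the mapping torus of complex conjugation, and it
has $\int w_2w_3=1$. Using $\phi$, we turn the spin-SU(2) structure constructed on it in \cite{WWW}
into a background $\D(e)$, whose flux is $u=e\,w_2$. The result of \cite{WWW} is that
\be\label{new} \alpha_R(\D(e))=(-1)^{n_B(e)}, \ee
where $n_B(e)$ is the number of multiplets of isospin $4r+3/2$, $r\in\Z$, in $\phi^*R$.

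\subsection{The Conditions For Anomaly Cancellation}\label{statement}

We need two more numbers. First, suppose that $c,c'\in\Pi$ obey $2c=2c'=0$ and
$\omega(c)=\omega(c')=0$. Choose a homomorphism $\phi:\SU(2)^3\to\t G$ with
\be \phi(-1,1,-1)=c,\qquad \phi(1,-1,-1)=c'. \ee
Let $n_C(c,c')$ be the number of multiplets $(j_1,j_2,j_3)$ in $\phi^*R$ such that all three
isospins lie in $2\Z+1/2$.

Second, suppose that $c'\in\Pi$ obeys $4c'=0$ and $\omega(c')=0$. A simple factor in which $c'$ has
order 4 is either $\SU(4k)$ or $\Spin(4k+2)$. Set $\ell_i=k$ in the first case and $\ell_i=1$ in the
second, and define
\be\label{nD} n_D(c')=\frac14\sum_{i:\ c'\text{ has order 4 in }\t G_i}\ell_i\,T_i(R). \ee
We will see that this is an integer whenever it is needed.

Our main result is the following.

{\it Assume eqn.~(\ref{pert}). Then $\alpha_R(Y)=\pm1$ for every background $Y$. The theory is
anomaly-free if and only if all of these conditions hold:
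\begin{enumerate}
\item[(A)] Every $T_i(R)$ is even.
\item[(B)] $n_B(e)$ is even for every $e\in\Pi$ with $2e=0$, $\omega(e)=1$.
\item[(C)] $n_C(c,c')$ is even for every $c,c'\in\Pi$ with $2c=2c'=0$, $\omega(c)=\omega(c')=0$.
\item[(D)] If $\Pi$ has an element $c$ with $4c=0$, $\omega(c)=1$, then $n_D(c')$ is even for every
$c'\in\Pi$ with $4c'=0$, $\omega(c')=0$.
\end{enumerate}
The homomorphisms $\phi$ used in (B) and (C) always exist, and when (A) holds, it does not matter
which ones are chosen.}

When (A) holds, eqn.~(\ref{final}) below gives the value of $\alpha_R$ on an arbitrary background.
Each of the four conditions can fail while the other three hold (section \ref{independent}).

\subsection{Reduction To Special Unitary Groups}\label{reduction}

Let $n>1$ be a prime power. We claim that there is a homomorphism
\be\label{H} \phi:H=\prod_i\SU(d_i)\to\t G,\qquad d_i\,|\,n, \ee
such that every central element of $\t G$ whose order divides $n$ is the image of a central element
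of $H$.

It suffices to treat a simple $\t G$ whose center has order not prime to $n$. For $\SU(N)$, use the
block diagonal $\SU(d)$ with $d=\gcd(n,N)$. For $\Sp(2N)$, use the diagonal SU(2). For $\Spin(2k+1)$,
and for $\Spin(4k+2)$ with $n=2$, use $\Spin(3)$. In the remaining cases, use the following
homomorphisms:
\begin{gather}
\SU(2)^{2k}=\Spin(4)^k\to\Spin(4k),\qquad
\SU(4)\times\SU(2)^{2k-2}=\Spin(6)\times\Spin(4)^{k-1}\to\Spin(4k+2),\notag\\
\SU(3)^3\to E_6,\qquad \SU(2)^7\to E_7.
\end{gather}
Each image has maximal rank and so contains the center. Each kernel is finite, so the preimage of a
central element is central. This proves the claim.

For $n=2$, $H$ is a product of SU(2)'s. Given a central element of $H$, map SU(2) diagonally into the
factors in which it is nontrivial. This gives the homomorphism needed in (B). Given two central
elements, map the three factors of $\SU(2)^3$ diagonally into the factors in which only the first,
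only the second, or both are nontrivial. This gives the homomorphism needed in (C).

\section{A Family Of Five-Manifolds}\label{Three}

Fix a prime power $n$, and elements $c,c'\in\Pi$ with
\be nc=nc'=0,\qquad \omega(c')=0,\qquad \omega(c)=m\in\{0,1\}. \ee
If $n$ is odd, then $m=0$. We will construct a background $Y_{n,m}(c,c')$ and compute its anomaly.

Choose $\phi:H\to\t G$ as in eqn.~(\ref{H}), and central lifts $\h c,\h c'\in H$ of $c,c'$. It is
enough to construct a background for $\bar H=H/\la\h c,\h c'\ra$, with $\omega$ pulled back from
$\bar G$. In this section $R$ is regarded as a representation of $H$, and $i$ labels the factors
of $H$.

For $l\in\Z$, let $h_l^i$ be the traceless $d_i\times d_i$ diagonal matrix with entry $1-1/d_i$ in
position $l$ mod $d_i$, and $-1/d_i$ elsewhere. In the fundamental representation,
\be\label{ip} \Tr\,h^i_kh^i_l=\delta_{kl}-1/d_i, \ee
where $k$ and $l$ are compared mod $d_i$. The element $\exp(2\pi\i h^i_l)$ generates the center and
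does not depend on $l$. So there are integers $a_i,b_i$ such that
\be \lambda_l=\sum_ia_ih^i_l,\qquad \nu_l=\sum_ib_ih^i_l \ee
obey $\exp(2\pi\i\lambda_l)=\h c$ and $\exp(2\pi\i\nu_l)=\h c'$. These are allowed fluxes for the
diagonal torus $\bar T\subset\bar H$. Each sequence sums to zero over $l\in\Z_n$. Thus
$\sigma_k=\nu_1+\dots+\nu_k$ extends to a function of $k\in\Z_n$, with $\sigma_0=0$.

\subsection{A Six-Manifold With A Finite Symmetry}

Regard $S^3$ as the unit sphere in $\C^2$. Let $P$ be $S^3$ with small round balls removed around the
$n$ points $(e^{\pi\i(2l-1)/n},0)$, $l\in\Z_n$. We label its boundary spheres by $l$. The maps
\be r(z_1,z_2)=(e^{4\pi\i/n}z_1,z_2),\qquad f(z_1,z_2)=(\bar z_1,\bar z_2) \ee
preserve $P$ and its orientation. They act on the labels by $r(l)=l+2$ and $f(l)=1-l$. Let $\Gamma$
be generated by $r$ and $f$ if $n$ is even, and by $r$ alone if $n$ is odd. Then $\Gamma$ has order
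$n$, permutes the boundary spheres simply transitively, and fixes the point $o=(0,1)$. We call the
powers of $r$ rotations and the other elements reflections. Set $\chi(g)=1$ for a rotation and
$\chi(g)=-1$ for a reflection.

We will use the following observation twice. Suppose that $\Gamma$ acts on a torus, and on a simply
connected manifold with a fixed point. Consider a torus bundle with a connection whose curvature is
invariant under the combined action. The transform of this connection by $g\in\Gamma$ has the same
curvature, so it is isomorphic to the original. The isomorphism is determined by its value at the
fixed point. If we require it to preserve a chosen point of the fiber there, uniqueness implies that
these isomorphisms obey the group law. So $\Gamma$ lifts to the bundle and preserves the connection.

Let $Q\to P$ be the circle bundle with flux
\be m_j=(-1)^{j+1}m \ee
through the $j^{th}$ boundary sphere. These fluxes sum to zero, and $m_{g(j)}=\chi(g)m_j$. So after
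averaging the curvature, we can lift $\Gamma$ to $Q$, with reflections reversing the circle.
Reflections also reverse the action of U(1) on $P$ by phase rotations of $z_2$. Therefore $\Gamma$
acts on
\be Z=Q\times_{\U(1)}P, \ee
a bundle with base $P$ and fiber $P$. The action preserves the horizontal subspaces, and we choose a
Kaluza-Klein metric that it preserves. The six-manifold $Z$ is simply connected. It has a fixed point
$o_Z$, given by $o$ in both base and fiber. The action of $\Gamma$ on $\partial Z$ is free. After
rounding the corners invariantly, we get a closed oriented five-manifold
\be Y_{n,m}=\partial Z/\Gamma. \ee

This manifold has a simple decomposition. Let $Y_1\subset\partial Z$ be the part that lies over the
boundary sphere $j=1$ of the base. Let $Y_2\subset\partial Z$ be the part swept out by the boundary
sphere $l=1$ of the fiber. The boundary of $Y_1$ has $n$ components $M_k$, one for each boundary
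sphere of the fiber. Each is an $S^2$ bundle over $S^2$. Let $g_k\in\Gamma$ be the element with
$g_k(1)=k$. Then $Y_{n,m}$ is obtained by gluing $Y_1$ to $Y_2$, using $g_k^{-1}$ along $M_k$. For even
$n$, the element $g_k$ is a reflection precisely when $k$ is even.

\subsection{The Gauge Field}

Let $C_l\subset Z$ be the $l^{th}$ boundary sphere of a fiber. The point $(e^{2\pi\i k/n},0)$ of the
fiber is U(1)-invariant, so it defines a section of $Z$. Let $B_{j,k}$ be the restriction of this
section to the $j^{th}$ boundary sphere of the base. These spheres generate
$H_2(Z,\Z)\cong H_2(P,\Z)\oplus H_2(P,\Z)$. With a suitable orientation of U(1), the relations are
\be\label{rel} \sum_lC_l=0,\qquad \sum_jB_{j,k}=0,\qquad B_{j,k}-B_{j,k-1}=m_jC_k. \ee
The last one compares the two polar sections of an $S^2$ bundle over $S^2$. The group $\Gamma$ acts on
$j$ and $l$ as before, and on the second label of $B_{j,k}$ by $r(k)=k+2$, $f(k)=-k$.

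We define a $\bar T$ bundle on $Z$ by its fluxes:
\be\label{flux} F(C_l)=\nu_l,\qquad F(B_{j,k})=\lambda_j+m_j(\sigma_k-\sigma_{j^*}),\qquad
j^*=2\lfloor j/2\rfloor. \ee
This respects eqn.~(\ref{rel}). To check the second relation, note that $j=2p$ and $j=2p+1$ have the
same $j^*$ and opposite $m_j$.

Let $\Gamma$ act on $\bar T$ by $h^i_l\to h^i_{g(l)}$. Then $r\sigma_k=\sigma_{k+2}-\sigma_2$ and
$f\sigma_k=-\sigma_{-k}$, while $(1-j)^*=-j^*$. It follows that $F(g\Sigma)=gF(\Sigma)$ for every
two-cycle $\Sigma$. Moreover, $w_2(TZ)$ is 0 on $C_l$ and $m$ on $B_{j,k}$, so $w_2(TZ)=\omega(F)$.
Thus $Z$ carries a background, unique up to isomorphism and the choice of connection.

We choose the curvature, also called $F$, so that
\be\label{nomixed} F(v,v')=0\quad\text{if $v$ is horizontal and $v'$ is vertical.} \ee
This is possible because $H^2(Z,\mathbb R)$ is spanned by two kinds of forms with this property. The
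first are pulled back from the base. The second are $\Theta+\d(\mu\theta)$, where $\Theta$ is a closed
U(1)-invariant two-form on the fiber, $\mu$ is its moment map, and $\theta$ is the connection form of
$Q$. Averaging over $\Gamma$ makes $F$ invariant and preserves eqn.~(\ref{nomixed}).

By the observation above, $\Gamma$ lifts to the $\bar T$ bundle. It also lifts to the double cover
that defines the background. Indeed, $H^1(Z,\Z_2)=0$, so each $g$ has two lifts, which are
distinguished by their action at $o_Z$. The tangent space there is the sum of two copies of one
three-dimensional representation, and the diagonal $\SO(3)\subset\SO(6)$ lifts to $\Spin(6)$. We use
this lift to choose the signs, and the group law follows.

The action of $g$ on $\bar T$ is conjugation by an element $\dot g\in H$, which we choose as follows.
In a factor with $d_i\neq2$, take the permutation matrix of $g$ on $\Z_{d_i}$. Its determinant is 1.
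Indeed, for odd $d_i$, $r$ is a cycle of odd length. For $d_i$ divisible by 4, $r$ is a product of two
cycles of equal length, and $f$ is a product of $d_i/2$ transpositions. In a factor with $d_i=2$, take
\be \dot g=1\quad\text{for a rotation},\qquad
\dot g=\begin{pmatrix}0&\i\\ \i&0\end{pmatrix}\quad\text{for a reflection}. \ee
Combining $\dot g$ with the lift of $g$ gives a symmetry $\h g$ of the background, now regarded as an
$\bar H$ background. Let $\zeta\in H$ be $-1$ in every SU(2) factor and 1 in the other factors. Then
\be\label{cocycle} \h g\,\h g'=\begin{cases}\zeta\,\h{gg'}&\text{if $g$ and $g'$ are both reflections,}\\
\h{gg'}&\text{otherwise.}\end{cases} \ee

We define the background $Y_{n,m}(c,c')$ by gluing the backgrounds on $Y_1$ and $Y_2$, using
$\h g_k^{-1}$ along $M_k$. This does not require the $\h g$ to obey the group law.

For later use, we record the intersection form of the flux on $M_k$. The classes $C_k$ and
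$\frac12(B_{1,k}+B_{1,k-1})$ have square zero and intersection number 1. Hence
\be\label{FF} \int_{M_k}F\otimes F=s_k\otimes\nu_k+\nu_k\otimes s_k,\qquad
s_k=\lambda_1+m\left(\sigma_k-\tfrac12\nu_k\right). \ee
The signature of $M_k$ vanishes.

\subsection{The $\eta$-Invariant}

Write $R=R_+\oplus R_-$ according to the eigenvalue of $\zeta$. Modify the action of $\h g$ on
spinors with values in $R$ by including a factor of $\i$ on $R_-$ whenever $g$ is a reflection. By
eqn.~(\ref{cocycle}), the modified maps do obey the group law. So they define a Dirac operator on
$\partial Z/\Gamma$. Let $\xi_0$ be its reduced $\eta$-invariant. We claim that
\be\label{xi0} \xi_0\in\Z. \ee

We use Donnelly's equivariant version of the Atiyah-Patodi-Singer theorem \cite{Donnelly}. Averaged
over a finite group that acts freely on the boundary, it says that
\be \xi_0\equiv\pm\frac1{|\Gamma|}\sum_{g\in\Gamma}\F(g)\quad\text{mod }\Z. \ee
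Here $\F(g)$ is the integral of the Atiyah-Segal-Singer form over the fixed set $Z^g$. The metric and
connection must be products near $\partial Z$. This can be arranged in a collar that misses the fixed
sets of all $g\neq1$.

The term $\F(1)$ is the integral of the anomaly polynomial, which vanishes by eqn.~(\ref{pert}). For
$g\neq1$, at a fixed point, $g$ acts as a nontrivial rotation on both the horizontal and the vertical
subspace. So $Z^g$ is a closed surface whose tangent plane is spanned by one horizontal and one
vertical vector. The fixed point form is the product of $\h A(Z^g)$, an equivariant Chern character,
and $\det^{-1/2}(1-g\,e^{-\mathcal R})$, where $\mathcal R$ is the curvature of the normal bundle
(\cite{BGV}, section 6.4). Its two-form part has one term linear in $F|_{Z^g}$ and one linear in
$\mathcal R$.

The first term vanishes by eqn.~(\ref{nomixed}). If $g$ has order 2, the second is proportional to
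$\Tr\,\mathcal R$, which is zero because $\mathcal R$ is antisymmetric. If $g$ has larger order, it is
a power of $r$. Then $Z^g$ is the torus on which $z_1=0$ in both base and fiber. The two coordinates
$z_1$ trivialize its normal bundle as a complex bundle, on which $g$ acts by a scalar. The second term
is then a constant multiple of the first Chern form of this bundle, and it integrates to zero. This
proves eqn.~(\ref{xi0}).

The operator that we actually want is defined with the unmodified gluing maps. For odd $n$ there are no
reflections, so the two operators agree and $\alpha_R=1$. For even $n$, they differ by tensoring $R_-$
with a flat line bundle, whose transition function is $\i^{\pm1}$ across each $M_k$ with $k$ even.
Replace this transition function by $e^{\i t}$. By the index theorem on $Y_{n,m}$ times an interval,
$\d\xi/\d t$ is $\pm1/2\pi$ times the sum of the Dirac indices of $R_-$ on these $M_k$. Using
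eqn.~(\ref{FF}), we get
\be\label{main} \alpha_R(Y_{n,m}(c,c'))=\i^{\pm\N},\qquad
\N=\sum_{k\in\Z_n,\ k\text{ even}}I_k,\qquad I_k=\Tr_{R_-}(s_k\nu_k). \ee

\subsection{Evaluation Of The Phase}

We first show that the index of $R_-$ is even in any $\bar T$ background on a closed four-manifold
$M$. Write $\zeta=\exp(2\pi\i X)$ with $X$ diagonal. For each weight $\rho$ of $R$, let $I(\rho)$ be
the Dirac index of the corresponding component. Counting weights with multiplicity, we have
\be \sum_\rho\rho(X)I(\rho)=\int_M\left(\frac12\Tr_R\,XF^2-\frac{p_1}{24}\Tr_R\,X\right)=0, \ee
by eqn.~(\ref{pert}). The number $\rho(X)$ is an integer on $R_+$ and half an odd integer on $R_-$, so
the claim follows. In particular, every $I_k$ is even, and eqn.~(\ref{main}) is a sign.

Let $T_i^-=T_i(R_-)$. For even $k$, let $k_i\in\{2,4,\dots,d_i\}$ be congruent to $k$ mod $d_i$. From
eqns.~(\ref{ip}) and (\ref{FF}),
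\be\label{Ik} I_k=\sum_iT_i^-\left[-\frac{a_ib_i}{d_i}
+mb_i^2\left(\frac12-\frac{2k_i-1}{2d_i}\right)\right]. \ee
The average of $k_i$ is $1+d_i/2$, so
\be\label{N} \N=-\frac n2\sum_i\frac{T_i^-}{d_i}\left(a_ib_i+\frac m2b_i^2\right). \ee

Consider first $n=2$, $m=0$. Take $H=\SU(2)^3$, with $a=(1,0,1)$ and $b=(0,1,1)$. Then $\N=-T_3^-/2$.
Since $\h c$ and $\h c'$ act trivially, the three isospins of a multiplet are all integers or all
half-integers, and $R_-$ consists of the multiplets of the second kind. Such a multiplet contributes
$(2j_1+1)(2j_2+1)T(j_3)$ to $T_3^-$, where $T(j)=\frac23j(j+1)(2j+1)$ is congruent to $j+1/2$ mod 2.
So it contributes an odd number to $T_3^-/4$ precisely when each $j_p+1/2$ is odd. Thus
\be\label{resC} \alpha_R(Y_{2,0}(c,c'))=(-1)^{n_C(c,c')}. \ee

Now let $n$ be divisible by 4. Define
\be J=\Tr_{R_-}\nu_1\nu_2=-\sum_i\frac{T_i^-b_i^2}{d_i},\qquad
U=\Tr_{R_-}\nu_1\nu_1-J=\sum_iT_i^-b_i^2. \ee
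Both traces are indices on $S^2\times S^2$, with fluxes that are allowed because $\omega(c')=0$. So
$J$ and $U$ are even. Comparing eqn.~(\ref{N}) with the case $k=2$ of eqn.~(\ref{Ik}), we find
\be \N=\frac n2(I_2-mJ)-\frac{mn}4U\equiv-\frac{mn}4U\quad\text{mod }4. \ee
This vanishes mod 4 if $m=0$ or if $n\geq8$. Together with the result for odd $n$, we have shown that
\be\label{vanish} \alpha_R(Y_{n,m}(c,c'))=1\quad\text{if $n>2$ and $(n,m)\neq(4,1)$}, \ee
while $\alpha_R(Y_{4,1}(c,c'))=(-1)^{U/2}$.

\subsection{The Anomaly For Fluxes Of Order Four}

It remains to express $U/2$ mod 2 in terms of $\t G$. Let $V$ be a representation of $\SU(d)$ of
$d$-ality $k$. The eigenvalues $y$ of $h_1+k/d$ on $V$ are integers, and
\be \sum y=\frac kd\dim V,\qquad \sum y^2=\frac{d-1}d\,T(V)+\frac{k^2}{d^2}\dim V. \ee
The first equation shows that $d$ divides $k\dim V$. Since the two sums are congruent mod 2, we also
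have
\be\label{cong} (d-1)\,T(V)\equiv\frac{k(d-k)}d\dim V\quad\text{mod }2d. \ee
For SU(4), this says that $T(V)$ is congruent mod 8 to $0$, $\frac14\dim V$, or $3\dim V$, according
as $k$ is 0, odd, or 2. For SU(2), $T(V)$ is congruent mod 4 to 0 or $\frac12\dim V$, according as $k$
is 0 or 1.

For $n=4$, the factors of $H$ are SU(4)'s and SU(2)'s. Let $S$ be the set of SU(4) factors with $b_i$
odd. We claim that
\be\label{claim} 2U\equiv\sum_{i\in S}T_i(R)\quad\text{mod }8. \ee
This can be checked for each irreducible summand of $R$ separately. Let $\Delta$ be its dimension. Let
$p$ and $q$ be the numbers of factors in $S$ for which its 4-ality is odd and is 2, respectively. Let
$t$ be the number of SU(2) factors with $b_i$ odd and half-integer isospin. By eqn.~(\ref{cong}), its
contributions mod 8 are
\be \begin{aligned}
&\Delta(p/4+3q)&&\text{to the right hand side},\\
&\Delta(p/2+6q+t)&&\text{to the left hand side if $\zeta=-1$, and 0 if $\zeta=1$}.
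\end{aligned}\ee
A factor of odd 4-ality contributes a factor of 4 to $\Delta$. Any other factor on which the center
acts nontrivially contributes a factor of 2.

Since $\h c'$ acts trivially, $p$ is even. If $p\geq2$, then 16 divides $\Delta$ and both
contributions vanish. They also vanish if $p=0$ and either 8 divides $\Delta$ or $q=t=0$. In the
remaining case, no factor has odd 4-ality, so $\h c'$ acts as $(-1)^{q+t}$. Hence $q+t=2$,
$\Delta\equiv4$ mod 8, and the centers of all other factors act trivially. Then $\zeta=(-1)^t$, and
both contributions are congruent to $4q$. This proves eqn.~(\ref{claim}).

The factors in $S$ correspond to the simple factors of $\t G$ in which $c'$ has order 4. The
embeddings of section \ref{reduction} have index $k$ for $\SU(4)\subset\SU(4k)$ and index 1 for
$\Spin(6)\subset\Spin(4k+2)$. So the right hand side of eqn.~(\ref{claim}) is $4n_D(c')$. Since $U$ is
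even, $n_D(c')$ is an integer, and
\be\label{resD} \alpha_R(Y_{4,1}(c,c'))=(-1)^{n_D(c')}. \ee

Eqns.~(\ref{old}), (\ref{new}), (\ref{resC}), and (\ref{resD}) show that conditions (A)--(D) are
necessary.

\section{No More Such Anomalies}\label{Four}

We now show that the backgrounds $\W_i$, $\D(e)$, and $Y_{n,m}(c,c')$ generate $\Omega_5$. Linking
forms are a classical tool in the study of five-manifolds \cite{Wall,Barden}. The bordism groups of
Eilenberg-MacLane spaces that enter have also been studied in connection with one-form symmetries; see
Appendix B of \cite{LOT} for some untwisted cases, and Appendix F of \cite{HF} for the twisted
problem. We give a derivation because we need explicit generators.

\subsection{The Linking Form}

Let $K=K(\pi_1(\bar G),2)$, so that a flux $u$ is a map $Y\to K$. Let
$A=\mathrm{Hom}(\Pi,\Q/\Z)$. For $x,y\in A$, extend $x$ and $y$ to $\pi_1(\bar G)$, and set
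\be L(x,y)=\int_Yx(u)\cup\beta y(u)\in\Q/\Z, \ee
where $\beta:H^2(Y,\Q/\Z)\to H^3(Y,\Z)$ is the Bockstein map. This is the linking number of the
torsion classes $\beta x(u)$ and $\beta y(u)$. It is skew-symmetric and does not depend on the
extensions. It depends only on $u_*[Y]\in H_5(K,\Z)$. For the Dold manifold with $u=e\,w_2$,
\be\label{LD} L(x,y)=\tfrac12\,(2x(e))(2y(e)). \ee

Let us compute $L$ for $Y_{n,m}(c,c')$. Each $M_k$ is simply connected, so $u$ is determined by its
restrictions to $Y_1$ and $Y_2$. By eqn.~(\ref{flux}), $u=c\,u_1+c'u_2$, where
$u_1,u_2\in H^2(Y_{n,m},\Z_n)$ do not depend on the group. So it suffices to take
$H=\SU(n)\times\SU(n)$, with $\lambda_l=(h_l,0)$ and $\nu_l=(0,h_l)$.

Lift $x$ and $y$ to weights $\t x,\t y$ of $H$. On each of $Y_1$ and $Y_2$, the class $x(u)$ is the
reduction of the rational class $\t x(F)$. On $M_k$, these two lifts differ by the integral class
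$\t x(g_k^{-1}F)-\t x(F)$, and $\beta x(u)$ is the Mayer-Vietoris coboundary of this difference. The
sum of the $M_k$ bounds $Y_1$, so $\sum_k\int_{M_k}\t x(F)\t y(F)=0$. Therefore
\be L(x,y)=\pm\sum_k\int_{M_k}\t x(g_k^{-1}F)\,\t y(F)
=\pm\sum_k\left[\t x(g_k^{-1}s_k)\,\t y(\nu_k)+\t x(\nu_1)\,\t y(s_k)\right]. \ee
If both weights are supported on the first SU($n$), this vanishes. If both are supported on the
second and $m=0$, it vanishes again. If $\t x$ and $\t y$ are the inner products with $h_1$ in the
first and second factors, the sum is $\sum_k(\delta_{k1}-1/n)^2=1-1/n$. Returning to a general group,
and writing $x_1=nx(c)$, $x_2=nx(c')$, and similarly for $y$, we get
\be\label{LY} L(x,y)=\pm\frac1n(x_1y_2-x_2y_1)+\gamma\,x_2y_2, \ee
where $\gamma$ is a constant that vanishes for $m=0$.

Write $\Pi$ as a sum of cyclic groups with generators $c_j$ of prime power orders $n_j$. Let
$x^j\in A$ be the dual basis, with $x^j(c_k)=\delta_{jk}/n_j$. We set
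\be L_{jk}=L(x^j,x^k),\qquad n_{jk}=\gcd(n_j,n_k). \ee
The group of skew forms on $A$ is
\be\label{skew} \bigoplus_j\Z_{\gcd(n_j,2)}\oplus\bigoplus_{j<k}\Z_{n_{jk}}. \ee
The integral homology of $K(\Z_n,2)$ in degrees $1,2,3,5$ is $0,\Z_n,0,\Z_{\gcd(n,2)}$ \cite{EM},
and that of $K(\Z,2)$ is free and lies in even degrees. By the K\"unneth formula, $H_5(K,\Z)$ has the
same order as the group (\ref{skew}).

Forget $\omega$ for a moment. By eqn.~(\ref{LD}), the Dold manifold with $e=\frac12n_jc_j$ realizes
the $j^{th}$ diagonal generator of (\ref{skew}). By eqn.~(\ref{LY}), $Y_{n,0}(c_j,c_k)$ with
$n=\max(n_j,n_k)$ realizes the off-diagonal generator for each pair with $n_{jk}>1$. So $L$ is an
isomorphism from $H_5(K,\Z)$ to the group of skew forms, and these manifolds generate $H_5(K,\Z)$.

We also have Wall's identity \cite{Wall}
\be L(x,x)=\frac12\int_Yw_2\cup\beta x(u). \ee
In our setting it can be checked directly. By Wu's formula, the right hand side is
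$\frac12\int\Sq^2\beta x(u)$, so it depends only on $u_*[Y]$. The two sides agree on the Dold
manifold, and both vanish on the spin manifolds $Y_{n,0}$. For a background, $w_2=\omega(u)$. Regarding
$\omega$ as an element of order at most 2 in $A$, we conclude that
\be\label{wall} L(x,x)=L(\omega,x)\quad\text{for all }x\in A. \ee

\subsection{What The Linking Form Misses}

We claim that a background with $L=0$ is bordant to a sum of the $\W_i$. For a space $X$ with a map
to $K$, let $\Omega_*(X)$ be spin bordism twisted by the class $\omega\in H^2(K,\Z_2)$. Thus
$\Omega_5=\Omega_5(B\bar G)$.

The first step is to show that $\Omega_5(K)\to H_5(K,\Z)$ is injective. There is a spectral sequence
with $E^2_{p,q}=H_p(K,\Omega_q^{\Spin})$. The differential $d_2$ from $q=1$ to $q=2$ is dual to
$\Sq^2+\omega$. From $q=0$ to $q=1$, it is reduction mod 2 followed by the same dual \cite{Teichner}.
Since $H_1(K)=0$ and $\Omega_3^{\Spin}=\Omega_5^{\Spin}=0$, we need only show that $E^3_{3,2}$ and
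$E^3_{4,1}$ vanish.

By Serre's theorem \cite{Serre}, $H^*(K,\Z_2)$ is a polynomial algebra. It has generators $\iota_j$
in degree 2, their Bocksteins $\beta_j$ in degree 3 (one for each summand of even order), no
generators in degree 4, and generators $\Sq^2\beta_j$ in degree 5. The product $\omega\beta_j$ is
decomposable, so $\Sq^2+\omega$ is injective on $H^3$. Dually, $E^3_{3,2}=0$.

Next choose a map $\Z^s\to\pi_1(\bar G)$ that is an isomorphism mod 2. The resulting map
$(\CP^\infty)^s\to K$ is an isomorphism on mod 2 homology in degrees 2 and 4. So it is surjective on
$E^3_{4,1}$. For $(\CP^\infty)^s$, this group is dual to the degree 4 cohomology of
$\Z_2[\iota_1,\dots,\iota_s]$ with differential $\Sq^2+\omega$. After a change of basis, $\omega$ is 0
or $\iota_1$. The complex is then a tensor product of complexes $\Z_2[\iota]$, with differential
$\iota^k\to k\iota^{k+1}$ or $\iota^k\to(k+1)\iota^{k+1}$. Neither has cohomology in positive degree.
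Hence $E^3_{4,1}=0$.

Thus a background with $L=0$ vanishes in $\Omega_5(K)$, and so it is the boundary of a class in
$\Omega_6(K,B\bar G)$. The second step is to find generators for this relative group. The fiber of
$B\bar G\to K$ is $B\t G$, which is 3-connected. The group $H_4(B\t G,\Z)$ is generated by the unit
instantons of the simple factors. Also $H_5(B\t G,\Z)\cong H_3(\Omega\t G,\Z)$, and this vanishes
because the loop space $\Omega\t G$ has no odd homology \cite{Bott}. Since $H_1(K)=0$, the Serre
spectral sequence gives
\be H_p(K,B\bar G;\Z)=0\quad(p\leq4\text{ or }p=6),\qquad H_5(K,B\bar G;\Z)=\pi_4(B\t G). \ee
So the only contribution to $\Omega_6(K,B\bar G)$ is from $H_5(K,B\bar G;\Omega_1^{\Spin})$. It is
generated by five-balls with a unit instanton on the boundary, multiplied by the periodic circle. The
boundaries of these generators are the $\W_i$. This proves the claim.

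In particular, $\D(e)$ and $Y_{n,m}(c,c')$ depend on the choice of $\phi$ only through the $\W_i$. So
that choice is irrelevant when (A) holds.

\subsection{Generators}

We can choose the $c_j$ so that $\omega$ vanishes on all but at most one of them. To do so, pick a
generator of least order among those with $\omega=1$, and add it to each of the others with
$\omega=1$. If there is such a generator, call it $c_0$, and let the remaining labels be positive.

Then $\omega=\frac12n_0x^0$ in $A$, or $\omega=0$ in $A$ if there is no $c_0$. Eqn.~(\ref{wall}) determines
$L_{jj}$ for $j>0$ in terms of the off-diagonal entries. It also forces $L_{00}=0$ unless $n_0=2$. So
$L$ is determined by the $L_{jk}$ with $j<k$, together with $L_{00}$ when $n_0=2$.

For $j<k$ with $n_{jk}>1$, define
\be Y_{jk}=Y_{n,m}(c_j,c_k),\qquad n=\max(n_j,n_k),\quad m=\omega(c_j). \ee
By eqn.~(\ref{LY}), $Y_{jk}$ has $L_{jk}=\pm1/n_{jk}$, and its other independent entries vanish. If
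$n_0=2$, then $\D(c_0)$ has $L_{00}=1/2$, and its other entries vanish. Therefore these backgrounds,
with the $\W_i$, generate $\Omega_5$, and
\be\label{group} \Omega_5/\la\W_i\ra\cong\Z_2^{\,\delta}\oplus\bigoplus_{j<k}\Z_{n_{jk}}, \ee
where $\delta=1$ if $n_0=2$ and $\delta=0$ otherwise.

We know the anomaly of every generator. It is $(-1)^{n_B(c_0)}$ for $\D(c_0)$. For $Y_{jk}$ it is
$(-1)^{\kappa_{jk}}$, with
\be\label{kappa} \kappa_{jk}=\begin{cases}
n_C(c_j,c_k)&\text{if }n=2,\ m=0,\\
n_B(c_0)+n_B(c_0+c_k)&\text{if }n=2,\ m=1,\\
n_D(c_k)&\text{if }n=4,\ m=1,\\
0&\text{otherwise.}\end{cases} \ee
The first, third, and fourth lines are eqns.~(\ref{resC}), (\ref{resD}), and (\ref{vanish}). The
second holds when (A) does, because $Y_{2,1}(c_0,c_k)$ has the same linking form as
$\D(c_0)+\D(c_0+c_k)$.

All the generators have $\alpha_R=\pm1$, whether or not (A) holds, so $\alpha_R$ is always a sign. When
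(A) holds, its value on any background is
\be\label{final} \alpha_R(Y)=\exp\Big(\pi\i\Big[2L_{00}\,n_B(c_0)
+\sum_{j<k}n_{jk}L_{jk}\,\kappa_{jk}\Big]\Big), \ee
where the first term is present only if $n_0=2$. If (B), (C), and (D) also hold, this equals 1. That
completes the proof of the result stated in section \ref{statement}.

\section{Some Applications}\label{Five}

\subsection{Spin Manifolds}

For $\omega=0$, only (A) and (C) remain. By eqn.~(\ref{kappa}), (C) needs to be checked only for pairs
of generators with $n_j=n_k=2$. So {\it on spin manifolds, the usual anomaly is the only global anomaly
unless $\pi_1(\bar G)$ has $\Z_2\times\Z_2$ as a direct summand.} This extends the result of
\cite{Yuan} for cyclic torsion. When there is such a summand, every additional anomaly is detected by
restriction to $\SU(2)^3$. In that sense, the example of \cite{LOT} is universal.

The bordism group is generally much larger than this suggests. If $\Pi=\Z_n\times\Z_n$, the group
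(\ref{group}) is $\Z_n$, and its characters are the multiples of $\frac1n\int u_1\beta u_2$. When $n$ is
odd or divisible by 4, no set of Weyl fermions obeying eqn.~(\ref{pert}) and (A) carries a nonzero
multiple of this invariant.

\subsection{Independence Of The Conditions}\label{independent}

A single SU(2) multiplet of isospin 1/2 violates only (A). With a spin-SU(2) structure, a single
multiplet of isospin 3/2 violates only (B). On spin manifolds, the trifundamental of
$\SU(2)^3/(\Z_2\times\Z_2)$ has $T_i=4$ and violates only (C).

For (D), take $\t G=\SU(4)\times\SU(4)\times\SU(2)$. Let $\Pi=\Z_4\times\Z_4$ be generated by
\be c=(\i,1,-1),\qquad c'=(1,\i,-1),\qquad \omega(c)=1,\quad\omega(c')=0, \ee
and let
\be R=(\mathbf 6,\mathbf 1,\mathbf 1)\oplus(\mathbf 1,\mathbf 6,\mathbf 2). \ee
The Dynkin indices are $(2,4,6)$, so (A) holds. Condition (B) is empty, since $\omega$ vanishes on all
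elements of order 2. Condition (C) holds because $Y_{2,0}(2c,2c')$ is twice the generator of the group
(\ref{group}), which is $\Z_4$. However, $n_D(c')=1$, so the theory is anomalous.

A background that comes from a product of SU(2)'s has flux of order 2, so it cannot detect this
anomaly. Neither can a spin manifold, by the previous subsection. The anomaly is not $\int w_2w_3$,
which equals $2L(\omega,\omega)$ and vanishes for all backgrounds of this theory. The multiplet
$(\mathbf 6,\mathbf 2)$ is known to be anomalous on the Dold manifold when more general fluxes are
allowed \cite{BI}. Here the Dold manifold is not an allowed background, yet an anomaly survives.

\subsection{Simple Groups}

Let $G$ be simple and simply connected, and let $z$ be a central element of order 2. Then $\Pi=\Z_2$.
If (A) holds, the anomaly is $n_B\int w_2w_3$. We claim that $n_B$ can be odd precisely for
\be\label{list} \SU(4k+2),\qquad \Sp(4k+2),\qquad \Spin(12),\qquad E_7, \ee
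where for $\Spin(12)$, $z$ must act as $-1$ in the vector representation.

For $\SU(2N)$ or $\Sp(2N)$, use the diagonal SU(2). The third symmetric power of the fundamental
representation has $n_B=\binom{N+2}3$, and the third antisymmetric power has $n_B=\binom N3$. For odd
$N$, one of these is odd. Fundamentals and antifundamentals have $n_B=0$, and they can be added to
satisfy eqn.~(\ref{pert}) and (A). For the other two groups, we have
$\mathbf{32}=(\mathbf 4,\mathbf 1)\oplus(\mathbf 2,\mathbf{14})$ under
$\SU(2)\times\Sp(6)\to\Spin(12)$, and $\mathbf{56}=(\mathbf 4,\mathbf 1)\oplus(\mathbf 2,\mathbf{26})$
under $\SU(2)\times F_4\to E_7$ \cite{Slansky}. Both have even Dynkin index and $n_B=1$.

In the other direction, $n_B$ is even if $\phi$ commutes with a second SU(2) whose center acts as
$-1$ on $R$, since then all multiplicities are even. This covers $\SU(4k)$, and $\Spin(N)$ with
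$N\geq6$ when $z$ is trivial in $\SO(N)$. For $\Sp(4k)$, the multiplicity spaces are representations
of O(2) with odd charges, so they too have even dimension.

There remains $\Spin(4k)$ with $z=-1$ in the vector representation. Use the diagonal
$\Spin(4)=\SU(2)\times\SU(2)$, with the first factor chosen so that its center maps to $z$. The center
of the second factor acts as $-1$ unless $k$ is odd and the representation is spinorial. In that case,
use the formula $n_B\equiv\frac1{16}\Tr_R(h^2-1)$ mod 2, where $h$ is twice the third component of
isospin \cite{WWW,BI}. A weight $(\rho_1,\dots,\rho_{2k})$ has half-integer entries, and
$h=\sum_p\pm\rho_p$. The even sign changes act freely on the weights. An orbit contributes
$2^{2k-5}(\sum_p\rho_p^2-1)$, where $\sum_p\rho_p^2\in\frac12\Z$. This is even for $k\geq5$. The list
(\ref{list}) follows.

This also sharpens a remark in section 5.1.1 of \cite{WWW} about the third symmetric power for
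$\Sp(2N)$. Its Dynkin index is $(N+1)(2N+3)$. So it has the usual anomaly for even $N$, and it has only
the new anomaly for $N\equiv1$ mod 4. For $N\equiv3$ mod 4, it is anomaly-free.

\subsection{Disconnected Groups}

Connectedness was used in the reduction of section \ref{reduction} and in the description of
$\Omega_5$ by a linking form. The result does not extend as it stands to disconnected groups, since
finite cyclic groups already have anomalies of order greater than 2 \cite{GEM}. We have not treated
that case, nor time-reversal symmetry.

\end{document}
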